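\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\wedgep}{\mathsf{\Lambda}}
\newcommand{\shd}{\mathscr{D}}
\newcommand{\she}{\mathscr{E}}
\newcommand{\shf}{\mathscr{F}}
\newcommand{\shh}{\mathscr{H}}
\newcommand{\shi}{\mathscr{I}}
\newcommand{\shl}{\mathscr{L}}
\newcommand{\sho}{\mathscr{O}}
\newcommand{\sht}{\mathscr{T}}
\newcommand{\modulis}{\textsf{\textup{M}}}
\newcommand{\stable}{\textsf{\textup{st}}}
\newcommand{\DCoh}{\mathbf{D}^b}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
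\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Double dual EPW sextics via section rings]{Double dual EPW sextics as moduli spaces on GM surfaces via section rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J28 14J42 14F08}
\keywords{Gushel--Mukai surfaces, EPW sextics, moduli spaces, section rings}

\begin{document}

\begin{abstract}
Liu and Zhang proved that the double dual EPW sextic of a strongly smooth Gushel--Mukai surface is a Bridgeland moduli space on that surface. We give a shorter proof, valid for every such surface, by showing that both spaces are the $\Proj$ of the section ring of one line bundle on the Hilbert square. No wall has to be located, and no flop or exceptional locus has to be identified.
\end{abstract}

\maketitle

\section{Introduction}
This article gives a short proof of the main theorem of Liu and Zhang \cite{LZ25}, which describes the double dual EPW sextic of a Gushel--Mukai surface in terms of Bridgeland stability.

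We work over $\bc$. An open subset of a variety is called \emph{large} if its complement has codimension at least two. The \emph{section ring} of a line bundle $\shl$ on a variety $N$ is
$$R(N,\shl)=\bigoplus_{m\geq0}H^0(N,\shl^m).$$

\subsection{GM surfaces and their sextics}
Let $V_5$ be a vector space of dimension five and let $W\subset\wedgep^2V_5$ be a subspace of dimension seven such that $M_S=\Gr(2,V_5)\cap\bp(W)$ is a smooth threefold. A smooth quadric section $S\subset M_S$ is called a \emph{strongly smooth Gushel--Mukai surface}. It is a K3 surface whose hyperplane class $H$ has square ten.

The quadrics through $S$ form a six-dimensional space $V_6$, and $S$ determines a Lagrangian subspace $A(S)\subset\wedgep^3V_6$. This subspace defines a sextic hypersurface in $\bp(V_6^\vee)$ together with a double cover $\tilde Y^{\geq1}_{A(S)^\perp}$, the \emph{double dual EPW sextic} of $S$. This fourfold is singular for every $S$.

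\subsection{Main result}
Let $\sigma_S$ be Bridgeland's stability condition $\sigma_{\omega,\beta}$ on $\DCoh(S)$ for $\omega=\frac15H$ and $\beta=-\frac25H$. We write $\modulis_{\sigma_S}(v_1)$ for the good moduli space of $\sigma_S$-semistable objects with Mukai vector $v_1=(1,0,-1)$. Liu \cite{Liu} identified it with the double dual EPW sextic when $S$ has Picard rank one, and Liu and Zhang removed that assumption in \cite[Theorem 1.1]{LZ25}.

We prove their theorem in the following form. On the Hilbert square $S^{[2]}$, let $H$ also denote the class induced by the polarization, and let $2\delta$ be the class of the divisor of non-reduced subschemes.

\begin{theorem}\label{main}
For every strongly smooth Gushel--Mukai surface $S$ there are isomorphisms
$$\modulis_{\sigma_S}(v_1)\cong\Proj R(S^{[2]},H-2\delta)\cong\tilde Y^{\geq1}_{A(S)^\perp}.$$
\end{theorem}

The proof in \cite[Section 5]{LZ25} starts from a theorem of Debarre and Kuznetsov \cite[Theorem 7.7]{DK24}, which obtains the double sextic from $S^{[2]}$ by an explicit flop and an explicit contraction. It then follows a path of stability conditions from the large volume limit to $\sigma_S$, using the classification of walls in \cite{BM14-MMP}. Four kinds of walls are excluded, six kinds of spherical objects are shown to stay stable, and the remaining walls are matched with the flop and the contraction. Li Bassi \cite[Section 2]{LB26} proves an analogous statement for Gushel--Mukai fourfolds by the global Torelli theorem, but that argument needs the double sextic to be smooth.

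Our starting point is that a section ring does not see subsets of codimension two, so the flopped and contracted loci need not be known. The path is replaced by one estimate at $\sigma_S$ itself (Proposition~\ref{ideal}), and the theorem of Debarre and Kuznetsov is replaced by counting the lines in a plane conic (Proposition~\ref{conic}). We use no result of \cite{BM14-MMP,DK24,Liu,LZ25}, only the background recalled in Sections~\ref{sec-GM} and~\ref{sec-stab}. The longer route of \cite{LZ25} does give extra information, namely a modular description of the flop and a list of the strictly semistable objects, which we do not reprove.

\subsection{Sources of the ideas}
The map $\varphi$ of Section~\ref{sub-EPW} and the birationality of $S^{[2]}$ with the double sextic are due to O'Grady, see \cite[Section 4.3]{OG05} and \cite[Theorem 4.15]{OG13}. The conics of Proposition~\ref{conic} and their coranks are a case of the quadric fibration in \cite[Section 4]{DK24}. We include direct proofs of the parts we need.

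Bounding destabilizing classes by the Hodge index theorem is a standard technique, used throughout \cite[Section 5]{LZ25}. The numerical part of Proposition~\ref{strict} also appears in the proof of \cite[Proposition 2.2]{LB26}, which follows an argument of Liu. Normality of Bridgeland moduli spaces is known in much greater generality \cite{AS23}, and Proposition~\ref{ring} is a version of a familiar fact about varieties with trivial canonical class. Our contribution is to show that these few ingredients suffice.

\section{GM surfaces and EPW sextics}\label{sec-GM}
This section collects the classical facts that will be used. From now on $S$ is a fixed strongly smooth Gushel--Mukai surface.

\subsection{The surface and its Grassmannian hull}
The threefold $M_S$ has degree five, and its Picard group is generated by the hyperplane class by the Lefschetz theorem. So it contains no surface of degree one or two. Its lines are parameterized by $\bp^2$, see \cite{FN89}. The surface $S$ contains only finitely many lines, since they are rigid curves of bounded degree.

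\begin{proposition}\label{lattice}
No class $E\in\NS(S)$ satisfies $E^2=-2$ and $E\cdot H=0$, and none satisfies $E^2=0$ and $1\leq E\cdot H\leq4$.
\end{proposition}

\begin{proof}
In the first case $E$ or $-E$ would be effective, whereas $H$ is ample. Isotropic classes of degree four are excluded by strong smoothness \cite[Lemmas 2.7 and 2.8]{GLT15}. For an isotropic class of degree $1$, $2$ or $3$, Riemann--Roch gives $h^0(E)\,h^0(H-E)\geq2\cdot4>h^0(H)$. This is impossible because Gushel--Mukai surfaces are Brill--Noether general \cite[Theorem 2.16]{DK18}.
\end{proof}

\subsection{The Lagrangian subspace and the double cover}
Fix an isomorphism $\wedgep^5V_5\cong\bc$. A vector $v\in V_5$ defines the Pl\"ucker quadric $(u,u')\mapsto v\wedge u\wedge u'$ on $W$, and this identifies $V_5$ with a hyperplane of $V_6\subset\Sym^2W^\vee$. The quadrics in $V_5$ cut out the scheme $M_S$, and those in $V_6$ cut out the scheme $S$. By its construction in \cite[Theorem 3.6]{DK18}, the Lagrangian subspace $A=A(S)$ is given, for any choice of $q\in V_6\setminus V_5$, by
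\begin{equation}\label{eq-A}
A=\{\eta+q\wedge u\mid \eta\in\wedgep^3V_5,\ u\in W,\ \eta\wedge u'+q(u,u')=0\text{ for all }u'\in W\}.
\end{equation}
We view the points of $\bp(V_6^\vee)$ as hyperplanes $U_5\subset V_6$. Dropping the subscript $A^\perp$, the dual EPW strata are
$$Y^{\geq k}=\{U_5\mid\dim(A\cap\wedgep^3U_5)\geq k\}\quad\text{and}\quad Y^k=Y^{\geq k}\setminus Y^{\geq k+1}.$$
By \eqref{eq-A}, the space $A\cap\wedgep^3V_5$ is the annihilator of $W$, so $V_5\in Y^3$.

Since $S$ is strongly smooth, $A$ contains no decomposable vector \cite[Theorem 3.16]{DK18}. Hence the following results of O'Grady apply.

\begin{theorem}[{\cite{OG13}, \cite[Theorem B.2]{DK18}, \cite[Theorem 5.2]{DK20}}]\label{EPW}
The locus $Y^{\geq1}$ is an integral normal sextic hypersurface, its singular locus is the surface $Y^{\geq2}$, and $Y^{\geq3}$ is finite. The double dual EPW sextic $\tilde Y=\tilde Y^{\geq1}_{A^\perp}$ is integral and normal, and the finite double cover $f\colon\tilde Y\to Y^{\geq1}$ is \'etale over $Y^1$.
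\end{theorem}

In particular $\sho_{\tilde Y}(1)=f^*\sho(1)$ is ample, and $\tilde Y$ has trivial canonical class by adjunction.

\section{Stability conditions and moduli spaces}\label{sec-stab}
This section fixes the notation for $\sigma_S$ and states the general results on moduli spaces that enter the proof.

\subsection{The stability condition}
The Mukai lattice $\bz\oplus\NS(S)\oplus\bz$ carries the even quadratic form $(r,\Delta,s)^2=\Delta^2-2rs$, which has exactly two positive directions. The vectors $v_1$ and $v_2=(-2,H,-2)$ are orthogonal and have square two. For $w=(r,\Delta,s)$ put
$$a(w)=\langle w,v_1\rangle=r-s\quad\text{and}\quad b(w)=\langle w,v_2\rangle=2r+2s+\Delta\cdot H.$$
The central charge $Z$ of $\sigma_S$ is given by
$$5Z(w)=-(3r+2\Delta\cdot H+5s)+i(4r+\Delta\cdot H)=(1+2i)\big(a(w)+ib(w)\big).$$
Therefore
\begin{equation}\label{eq-Z}
Z(w)/Z(v_1)=\tfrac12\big(a(w)+ib(w)\big).
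\end{equation}

Let the slope of a sheaf be $\Delta\cdot H/r$, with value $+\infty$ on torsion sheaves. The heart of $\sigma_S$ consists of the complexes $E$ with cohomology in degrees $-1$ and $0$ such that all Harder--Narasimhan slopes of $\shh^{-1}(E)$ are at most $-4$ and all those of $\shh^0(E)$ exceed $-4$.

By \cite[Sections 6, 7 and 11]{Bri08}, these data define a point of the distinguished component $\Stab^\dagger(S)$ provided that no class $w$ with $w^2=-2$ and $r\geq0$ has $Z(w)\in\br_{\leq0}$. For completeness we repeat this check, which is also made in \cite{LZ25}. Such a class has $\Delta\cdot H=-4r$ and $s\geq r$, so the Hodge index theorem gives
$$16r^2\geq10\Delta^2=20(rs-1)\geq20(r^2-1).$$
Hence $(r,\Delta^2)$ is $(0,-2)$, $(1,0)$ or $(2,6)$. Then $\Delta$, $-\Delta$ or $H+\Delta$, respectively, contradicts Proposition~\ref{lattice}. It follows in particular that
\begin{equation}\label{eq-ker}
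\ker Z=\{v_1,v_2\}^\perp\text{ is negative definite and contains no class of square }-2.
\end{equation}

Stability will refer to $\sigma_S$ unless another condition is named, and semistable objects are taken in the heart. By Serre duality a stable object $F$ satisfies $v(F)^2=\dim\Ext^1(F,F)-2\geq-2$.

\subsection{The moduli spaces}\label{sub-moduli}
The semistable objects of class $v_1$ form an open substack $\mathfrak M$ of finite type in the stack of complexes \cite{Lie06,To08}. Its closed points are the polystable objects, and it has a good moduli space $\modulis=\modulis_{\sigma_S}(v_1)$. This is a proper algebraic space parameterizing S-equivalence classes. The stable objects form an open substack, which is a $\mathbb G_m$-gerbe over an open subspace $\modulis^{\stable}\subset\modulis$. See \cite[Theorem 21.24]{BLMNPS21} for these facts.

We also use the usual description of deformations; see \cite[Appendix A]{KLS06} for sheaves and \cite{AS23,HT10,Lie06} for complexes. The miniversal deformation space of an object $E$ of $\mathfrak M$ is the zero scheme of a formal map
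\begin{equation}\label{eq-Kur}
\Ext^1(E,E)\to\Ext^2(E,E)_0,\qquad e\mapsto e\circ e+\text{terms of higher order},
\end{equation}
where $\Ext^2(E,E)_0$ is the kernel of the surjective trace map to $H^2(S,\sho_S)$.

Choose a $v_1$-generic stability condition $\sigma_+$ in a chamber whose closure contains $\sigma_S$. For objects of class $v_1$, stability implies $\sigma_+$-stability, which in turn implies semistability. The space $\modulis_+=\modulis_{\sigma_+}(v_1)$ has a universal family $\she$ because $v_1$ has rank one. This family defines a morphism
$$\pi\colon\modulis_+\to\modulis,$$
which is an isomorphism over $\modulis^{\stable}$. We write $p$ and $p_S$ for the two projections of any product $T\times S$. The general theorems of Bayer and Macr\`i read as follows in our situation.

\begin{theorem}[{\cite[Theorems 1.1 and 1.3, Section 7]{BM14}}]\label{BM}
The space $\modulis_+$ is a smooth irreducible projective symplectic fourfold. For an integral curve $C\subset\modulis_+$, put $P_C=\mathrm Rp_{S*}(\she|_{C\times S})$. Then
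$$-\Im\big(Z(P_C)/Z(v_1)\big)\geq0,$$
with equality if and only if two general points of $C$ represent S-equivalent objects for $\sigma_S$, that is, if and only if $\pi$ contracts $C$.
\end{theorem}

\section{The double dual EPW sextic as a moduli space}
This section proves Theorem~\ref{main}. We compare first $\tilde Y$ and then $\modulis_+$ with the Hilbert square.

\subsection{The section ring on the Hilbert square}
Recall that $S^{[2]}$ is a smooth, simply connected projective fourfold with trivial canonical bundle. A point $z\in S^{[2]}$ spans a line $L_z\subset\bp(W)$. The open subset
$$U_0=\{z\in S^{[2]}\mid L_z\not\subset S\}$$
is large, since its complement is the union of the planes $L^{[2]}$ for the finitely many lines $L\subset S$. As $S$ is cut out by quadrics, a point $z\in U_0$ is recovered from its line as $z=L_z\cap S$.

Let $\Xi\subset S^{[2]}\times S$ be the universal subscheme. The tautological bundle $\sht_n=p_*(\sho_\Xi\otimes p_S^*\sho_S(nH))$ has rank two and determinant $nH-\delta$. The fiber of $\sht_1$ at $z$ is the space of linear forms on $L_z$. So the multiplication map $\Sym^2\sht_1\to\sht_2$ is surjective, and its kernel $\shd$ is a line bundle of class
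$$3(H-\delta)-(2H-\delta)=H-2\delta.$$
The fiber of $\shd$ at $z$ consists of the quadratic forms on $L_z$ that vanish on $z$.

\begin{proposition}\label{ring}
Let $N$ be a normal projective variety with trivial canonical class, and let $\shl$ be a line bundle on $N$. Suppose that there are a large open subset $U\subset S^{[2]}$ and a birational morphism $j\colon U\to N$ with $j^*\shl\cong\shd|_U$. Then $R(N,\shl)\cong R(S^{[2]},\shd)$ as graded rings.
\end{proposition}

\begin{proof}
The inverse of $j$ is a morphism $\psi\colon N'\to S^{[2]}$ on some large smooth open subset $N'\subset N$. Both canonical bundles are trivial, so the Jacobian determinant of $\psi$ is a non-zero regular function on $N'$. It extends to $N$ and is therefore constant. Thus $\psi$ is \'etale, and $\psi^{-1}(U)$ is large in $N$. The pullbacks
$$R(N,\shl)\xrightarrow{\ j^*\ }R(U,\shd)\xrightarrow{\ \psi^*\ }R(\psi^{-1}(U),\shl)$$
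are injective. Their composite is restriction to a large open subset of a normal variety, so it is bijective. Hence $j^*$ is bijective. Finally $R(U,\shd)=R(S^{[2]},\shd)$ because $U$ is large.
\end{proof}

\subsection{The section ring of the double sextic}\label{sub-EPW}
Restricting quadrics to the lines $L_z$ gives a homomorphism $V_6\otimes\sho\to\shd$, which is surjective on $U_0$. It defines a morphism
$$\varphi\colon U_0\to\bp(V_6^\vee),\qquad z\mapsto\{q\in V_6\mid q|_{L_z}=0\},$$
with $\varphi^*\sho(1)\cong\shd|_{U_0}$.

\begin{proposition}\label{conic}
Let $U_5\neq V_5$ be a hyperplane of $V_6$. Choose $q\in U_5\setminus V_5$, and put $U_4=U_5\cap V_5$ and $K=W\cap\wedgep^2U_4$. Then
\begin{itemize}
\item[(a)] $\dim K=3$, and the corank of $q|_K$ equals $\dim(A\cap\wedgep^3U_5)$;
\item[(b)] if $\varphi(z)=U_5$, then $L_z$ lies in the zero locus of $q$ in the plane $\bp(K)$.
\end{itemize}
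\end{proposition}

\begin{proof}
(a) We have $\dim K\geq7+6-10=3$. The Grassmannian $\Gr(2,U_4)$ is a quadric in $\bp(\wedgep^2U_4)$, and its intersection with $\bp(K)$ lies in $M_S$. Since $M_S$ contains no surface of degree at most two, $\dim K=3$. It follows that $W/K=\wedgep^2V_5/\wedgep^2U_4$, so the wedge product identifies $\wedgep^3U_4$ with $(W/K)^\vee$.

By \eqref{eq-A}, the elements of $A\cap\wedgep^3U_5$ are the sums $\eta+q\wedge u$ with $u\in K$ and $\eta\in\wedgep^3U_4=(W/K)^\vee$ such that $\eta=-q(u,\cdot)$ as linear forms on $W$. Given $u$, such an $\eta$ exists exactly when $q(u,K)=0$, and it is then unique.

(b) The line $L_z$ is not contained in $M_S$, because $\varphi(z)\neq V_5$. So a general point $[u]\in L_z$ is a bivector of rank four. Thus $u\in\wedgep^2U'$ for the four-dimensional space $U'=\{v\in V_5\mid v\wedge u\wedge u=0\}$. The Pl\"ucker quadrics in $U_4$ vanish at $u$, so $U'=U_4$. Hence $L_z\subset\bp(K)$, and $q$ vanishes on $L_z$ because $q\in\varphi(z)$.
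\end{proof}

\begin{proposition}\label{ring-EPW}
One has $R(\tilde Y,\sho_{\tilde Y}(1))\cong R(S^{[2]},\shd)$.
\end{proposition}

\begin{proof}
A plane conic of corank $0$, $1$ or $2$ contains no line, two lines or one line, respectively. Recall also that $V_5\in Y^3$. By Proposition~\ref{conic}, the image of $\varphi$ lies in $Y^{\geq1}$, and the fibers over $Y^1\cup Y^2$ have at most two points.

A fiber over the finite set $Y^{\geq3}$ has dimension at most two. Indeed, $z\mapsto L_z$ maps it injectively to the family of lines in $\bp(K)$, or, for the fiber over $V_5$, to the family of lines in $M_S$. As $Y^{\geq2}$ is a surface, the open subset $U=\varphi^{-1}(Y^1)$ is therefore large, and $\varphi\colon U\to Y^1$ is dominant of degree at most two.

Being large in $S^{[2]}$, the set $U$ is simply connected. So $\varphi|_U$ lifts through the \'etale cover $f^{-1}(Y^1)\to Y^1$ to a morphism $j\colon U\to\tilde Y$. Since $\tilde Y$ is irreducible, $j$ is dominant and $2\deg j=\deg\varphi\leq2$. Thus $j$ is birational. Moreover $j^*\sho_{\tilde Y}(1)\cong\shd|_U$, so Proposition~\ref{ring} applies.
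\end{proof}

\subsection{The stability of ideal sheaves}
In this subsection we show that the ideal sheaves $\shi_z\subset\sho_S$, which lie in the heart and have class $v_1$, are stable outside codimension two. We begin with the strictly semistable objects, for which a count is enough.

\begin{proposition}\label{strict}
A strictly semistable object of class $v_1$ has exactly two Jordan--H\"older factors $F_1$ and $F_2$. They are spherical and non-isomorphic, and $\dim\Ext^1(F_1,F_2)=3$. Only finitely many pairs $(F_1,F_2)$ occur.
\end{proposition}

\begin{proof}
By \eqref{eq-Z}, the class of each factor has $b=0$ and $a>0$. Since $a(v_1)=2$, there are two factors, and their classes satisfy $a(w_1)=a(w_2)=1$. For $k=1,2$, the class $2w_k-v_1$ lies in $\ker Z$ and has square $4w_k^2-2$. As $w_k^2$ is even and at least $-2$, \eqref{eq-ker} forces $w_k^2=-2$. Then $\langle w_1,w_2\rangle=a(w_1)-w_1^2=3$. So $F_1\not\cong F_2$, and stability and Serre duality give $\dim\Ext^1(F_1,F_2)=3$.

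The definite lattice $\ker Z$ has finitely many classes of square $-10$, so only finitely many $w_k$ occur. Two stable objects of class $w_k$ have Euler pairing $2$. By Serre duality there is a non-zero morphism between them in some direction, so they are isomorphic.
\end{proof}

Thus the strictly semistable objects of class $v_1$ consist of finitely many direct sums $F_1\oplus F_2$ and finitely many families of non-split extensions, each parameterized by $\bp^2$.

\begin{proposition}\label{ideal}
The sheaf $\shi_z$ is semistable for every $z\in U_0$, and it is stable for all $z$ in a large open subset of $S^{[2]}$.
\end{proposition}

\begin{proof}
Stability is an open condition, and the families just described account for a subset of $S^{[2]}$ of dimension at most two. So it suffices to prove the first claim.

Suppose that $\shi_z$ is not semistable. Then it has a stable subobject $F$ of larger phase in the heart. Let $B$ be the quotient. The long exact sequence of cohomology sheaves shows that $F$ is a sheaf, and that it is an extension of a subsheaf of $\shi_z$ by $\shh^{-1}(B)$. Hence $F$ is torsion-free. Write $v(F)=(r,-C,s)$ with $r\geq1$, and put $d=C\cdot H$.

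The integer $5\Im Z(F)=4r-d$ is positive by the definition of the heart, and it is at most $5\Im Z(\shi_z)=4$. It is not equal to $4$, for otherwise $B$ would have phase one and $F$ would not destabilize. Next, $b(v(F))>0$ by \eqref{eq-Z}. Finally we have $v(F)^2\geq-2$ and the Hodge index theorem. These conditions read
$$4r-3\leq d\leq4r-1,\qquad d<2r+2s,\qquad d^2\geq10C^2\geq20(rs-1).$$

If $s\geq r$, then $(4r-1)^2\geq20(r^2-1)$, so $r=1$. Then $1\leq d\leq3$ and $C^2=0$, contradicting Proposition~\ref{lattice}.

So $s<r$, and the first two conditions force $s=r-1$ and $d=4r-3$. The third gives $4r^2+4r\leq29$, so $r\leq2$. If $r=2$, then $d=5$ and $C^2=2$. The class $H-2C$ then has square $-2$ and degree zero, again contradicting Proposition~\ref{lattice}.

Hence $r=d=1$ and $s=0$, and $C^2=-2$ by the same proposition. A torsion-free sheaf of rank one whose Mukai vector has square $-2$ is invertible, so $F=\sho_S(-C)$. The non-zero map $F\to\shi_z$ shows that $z$ lies on an effective divisor of degree one, which is a line in $S$. Thus $z\notin U_0$.
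\end{proof}

\subsection{The two contractions and the identification}
It remains to see that $\modulis$ and $\tilde Y$ are the same contraction of $\modulis_+$. We first deal with the scheme structure of $\modulis$.

\begin{proposition}\label{normal}
The space $\modulis$ is normal and irreducible, and $\pi$ is surjective and birational.
\end{proposition}

\begin{proof}
At a stable object the target of \eqref{eq-Kur} vanishes, so the stack $\mathfrak M$ is smooth of dimension $4-1=3$ there. Now let $E=F_1\oplus F_2$ be as in Proposition~\ref{strict}. Then
$$\Ext^1(E,E)=\Ext^1(F_1,F_2)\oplus\Ext^1(F_2,F_1)\cong\bc^6\quad\text{and}\quad\Ext^2(E,E)_0\cong\bc.$$
Up to a non-zero scalar, the quadratic term of \eqref{eq-Kur} is the Serre pairing between the two summands, which is non-degenerate. So the deformation space is a five-dimensional ordinary double point, and $\mathfrak M$ is normal of dimension $5-2=3$ at $E$.

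We have covered all closed points, so $\mathfrak M$ is normal of pure dimension three. Hence $\modulis$ is normal by \cite[Theorem 4.16]{Al13}. The strictly semistable locus of $\mathfrak M$ has dimension at most two by Proposition~\ref{strict}, so $\modulis^{\stable}$ is dense in $\modulis$. The other claims follow, since $\modulis_+$ is irreducible and projective and $\pi$ is an isomorphism over $\modulis^{\stable}$.
\end{proof}

\begin{proposition}\label{ring-moduli}
There is a nef line bundle $\shl$ on $\modulis_+$ such that $R(\modulis_+,\shl)\cong R(S^{[2]},\shd)$ and such that $\pi$ contracts exactly the curves on which $\shl$ has degree zero.
\end{proposition}

\begin{proof}
Fix a point $x\in S$ and put $G=[\sho_S]+[\sho_S(H)]-5[\sho_x]\in K(S)$. By Riemann--Roch, $\chi(P\otimes G)=b(v(P))$ for every $P\in\DCoh(S)$. For a perfect complex $\shf$ on $T\times S$ put
$$\lambda(\shf)=\det\mathrm Rp_*(\shf\otimes p_S^*G),$$
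and define $\shl=\lambda(\she)^{-1}$. The class $\mathrm Rp_*(\she\otimes p_S^*G)$ has rank $b(v_1)=0$, so its degree on an integral curve $C\subset\modulis_+$ equals its Euler characteristic on $C$. With \eqref{eq-Z} this gives
$$\shl\cdot C=-\chi(P_C\otimes G)=-b(v(P_C))=-2\,\Im\big(Z(P_C)/Z(v_1)\big).$$
By Theorem~\ref{BM}, the bundle $\shl$ is nef and has degree zero exactly on the curves contracted by $\pi$.

By Proposition~\ref{ideal}, the family $\shi_\Xi$ defines a morphism $j\colon U\to\modulis_+$ on a large open subset $U\subset S^{[2]}$. It is an injective morphism between irreducible fourfolds, hence birational. The pullback of $\she$ differs from $\shi_\Xi$ by a line bundle on $U$, and this does not affect $\lambda$ because $b(v_1)=0$. So, on $U$,
$$j^*\shl\cong\lambda(\shi_\Xi)^{-1}\cong\lambda(\sho_\Xi)\cong\det\sht_0\otimes\det\sht_1\cong\shd.$$
In the third isomorphism, the term $[\sho_x]$ of $G$ contributes the determinant of a complex supported on the surface $\{z\mid x\in z\}$, which is trivial. Since $\modulis_+$ has trivial canonical bundle, Proposition~\ref{ring} applies.
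\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{ring-EPW} and~\ref{ring-moduli} give isomorphisms of graded rings
$$R(\modulis_+,\shl)\cong R(S^{[2]},H-2\delta)\cong R(\tilde Y,\sho_{\tilde Y}(1)).$$
As $\sho_{\tilde Y}(1)$ is ample, the $\Proj$ of this ring is $\tilde Y$, and $\shl$ is big. A nef and big line bundle on a smooth projective variety with trivial canonical bundle is semiample, by the base point free theorem \cite[Theorem 3.3]{KM98}. So $\shl$ defines a birational morphism
$$\rho\colon\modulis_+\to\Proj R(\modulis_+,\shl)\cong\tilde Y,$$
which contracts exactly the curves on which $\shl$ has degree zero.

Thus $\pi$ and $\rho$ contract the same curves. Both are proper and birational onto normal spaces, by Proposition~\ref{normal} and Theorem~\ref{EPW}, so their fibers are connected projective schemes. Two points of such a fiber are joined by a chain of curves in it. Hence $\pi$ and $\rho$ have the same fibers. The image of $(\pi,\rho)$ in $\modulis\times\tilde Y$ is then finite and birational over each factor. By normality it is isomorphic to both, and so $\modulis\cong\tilde Y$.
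\end{proof}

\begin{thebibliography}{99}

\bibitem{Al13} J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013).

\bibitem{AS23} E. Arbarello and G. Sacc\`a, \emph{Singularities of Bridgeland moduli spaces for K3 categories: an update}, arXiv:2307.07789.

\bibitem{BLMNPS21} A. Bayer, M. Lahoz, E. Macr\`i, H. Nuer, A. Perry and P. Stellari, \emph{Stability conditions in families}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{133} (2021).

\bibitem{BM14} A. Bayer and E. Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. \textbf{27} (2014).

\bibitem{BM14-MMP} A. Bayer and E. Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. \textbf{198} (2014).

\bibitem{Bri08} T. Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. \textbf{141} (2008).

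\bibitem{DK18} O. Debarre and A. Kuznetsov, \emph{Gushel--Mukai varieties: classification and birationalities}, Algebr. Geom. \textbf{5} (2018).

\bibitem{DK20} O. Debarre and A. Kuznetsov, \emph{Double covers of quadratic degeneracy and Lagrangian intersection loci}, Math. Ann. \textbf{378} (2020).

\bibitem{DK24} O. Debarre and A. Kuznetsov, \emph{Quadrics on Gushel--Mukai varieties}, arXiv:2409.03528.

\bibitem{FN89} M. Furushima and N. Nakayama, \emph{The family of lines on the Fano threefold $V_5$}, Nagoya Math. J. \textbf{116} (1989).

\bibitem{GLT15} F. Greer, Z. Li and Z. Tian, \emph{Picard groups on moduli of K3 surfaces with Mukai models}, Int. Math. Res. Not. (2015).

\bibitem{HT10} D. Huybrechts and R. P. Thomas, \emph{Deformation-obstruction theory for complexes via Atiyah and Kodaira--Spencer classes}, Math. Ann. \textbf{346} (2010).

\bibitem{KLS06} D. Kaledin, M. Lehn and Ch. Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. \textbf{164} (2006).

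\bibitem{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{LB26} L. Li Bassi, \emph{The categorical Hilbert square and the two double EPW sextics of a Gushel--Mukai fourfold}, arXiv:2612.00526.

\bibitem{Lie06} M. Lieblich, \emph{Moduli of complexes on a proper morphism}, J. Algebraic Geom. \textbf{15} (2006).

\bibitem{Liu} Z. Liu, \emph{On two families of Enriques categories over K3 surfaces}, preprint. The result is quoted here from \cite{LZ25}.

\bibitem{LZ25} Z. Liu and S. Zhang, \emph{EPW varieties as moduli spaces on ordinary GM surfaces and special GM threefolds}, arXiv:2512.13269.

\bibitem{OG05} K. G. O'Grady, \emph{Involutions and linear systems on holomorphic symplectic manifolds}, Geom. Funct. Anal. \textbf{15} (2005).

\bibitem{OG13} K. G. O'Grady, \emph{Double covers of EPW-sextics}, Michigan Math. J. \textbf{62} (2013).

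\bibitem{To08} Y. Toda, \emph{Moduli stacks and invariants of semistable objects on K3 surfaces}, Adv. Math. \textbf{217} (2008).

\end{thebibliography}

\end{document}
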